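\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\rr{{\mathbb R}}
\def\NS{\operatorname{NS}}
\def\Pic{\operatorname{Pic}}
\def\Nef{\operatorname{Nef}}
\def\Aut{\operatorname{Aut}}
\def\disc{\operatorname{disc}}
\def\rk{\operatorname{rank}}

\begin{document}

\title[Mori dream contractions of K3 surfaces]{Mori dream contractions of K3 surfaces:\\ finiteness and Picard lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which birational contractions of K3 surfaces are Mori dream spaces. We prove that those of Picard number at least three form finitely many families, with an explicit bound on the discriminant, and that the list of these families is computable. In Picard number two we give a complete answer for arbitrary singularities. We also show that, in every Picard number from $3$ to $17$, being a Mori dream space is not determined by the Picard lattice, the singularities and the period.
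\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}
A smooth complex projective K3 surface is a Mori dream space, i.e.\ has a finitely generated Cox ring, exactly when its automorphism group is finite \cite{AHL}. This condition depends only on the Picard lattice, and the lattices satisfying it are called \emph{Mori dream lattices}. By the work of Nikulin \cite{Nik83,Nik85} and Vinberg \cite{Vin07}, finitely many of them have rank at least three.

By a \emph{singular K3 surface} we mean a projective surface $X$ with at most rational double points whose minimal resolution $Y$ is a K3 surface. Garbagnati \cite{Gar} showed that $X$ can be a Mori dream space when $Y$ is not. Laface, Massarenti and Montoya \cite{LMM} posed the problem of determining which contractions of K3 surfaces are Mori dream spaces, and gave two sufficient conditions. The first is that $\Pic(X)$ is a Mori dream lattice \cite[Theorem 1.2]{LMM}. The second is that $\rho(X)=2$, that $X$ contains a negative curve, and that its only singularity is a point of type $A_n$ with $n\notin\{11,14,15\}$ \cite[Theorem 1.3]{LMM}.

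In this paper we solve the problem in Picard number two, and we reduce all higher Picard numbers to a finite computation. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a singular K3 surface which is a Mori dream space with $\rho(X)\geq 3$, and let $Y$ be its minimal resolution. Then
\begin{enumerate}
\item $\NS(Y)_\qq$ has a basis of $(-2)$-curves, containing all exceptional curves of $Y\to X$, in which one pair has intersection number at most $14$ and all other pairs have intersection number at most $2$;
\item $|\disc \NS(Y)|\leq 2^{\rho(Y)+6}$;
\item $X$ belongs to one of finitely many families.
\end{enumerate}
\end{theorem}

Here a family is specified by the lattice $\NS(Y)$, its nef cone and the set of contracted curves, see Section \ref{types}. In particular, Mori dream singular K3 surfaces of Picard number at least three are bounded (Corollary \ref{bounded}). Proposition \ref{algorithm} gives an algorithm which lists the families. We have not carried out this enumeration.

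The theorem does not follow from the finiteness of reflective lattices, which underlies the smooth case and its extensions to hyperk\"ahler manifolds \cite{ASV,DOORV}. Indeed $\Nef(Y)$ may have infinitely many walls, and the reflections in the walls of $\Nef(X)$ need not preserve $\Pic(X)$. We instead contract further curves until the nef cone becomes a hyperbolic polygon. We then apply the planar case of Nikulin's method of narrow parts \cite{Nik81}, which he used in \cite{Nik00} for smooth surfaces with polyhedral Mori cone.

In Picard number two there are infinitely many families. The next result, which we deduce from Totaro's cone theorem \cite{Tot}, describes all of them. It removes every hypothesis on the singularities from \cite[Theorem 1.3]{LMM}.

\begin{theorem}\label{two}
Let $X$ be a singular K3 surface with $\rho(X)=2$, let $Y$ be its minimal resolution and let $R\subset\NS(Y)$ be the lattice spanned by the exceptional curves. The following statements are equivalent.
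\begin{enumerate}
\item $X$ is a Mori dream space.
\item $X$ contains an irreducible curve $C$ with $C^2\leq 0$.
\item Either $\Pic(X)$ contains a non-zero isotropic class, or there is a class $\delta\in\NS(Y)\setminus R_\qq$ with $\delta^2=-2$ such that $R+\zz\delta$ is negative definite.
\end{enumerate}
\end{theorem}

Thus in Picard number two the answer depends only on the pair of lattices $R\subset \NS(Y)$. Our last result shows that this fails in higher Picard number, so that the nef cone cannot be omitted from the definition of a family.

\begin{theorem}\label{twins}
For every $3\leq\rho\leq 17$ there are two singular K3 surfaces $X$ and $X'$ of Picard number $\rho$, with the same minimal resolution $Y$, such that
\begin{enumerate}
\item each of them has a unique singular point, of type $A_{18-\rho}$;
\item a Hodge isometry of $H^2(Y,\zz)$ takes the exceptional classes of $X$ to those of $X'$, and in particular $\Pic(X)\cong\Pic(X')$;
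\item $X$ is a Mori dream space, while $X'$ is not.
\end{enumerate}
Moreover, neither $\NS(Y)$ nor $\Pic(X)$ is a Mori dream lattice.
\end{theorem}

\section{Preliminaries}
All surfaces are projective and, except in Remark \ref{charp}, defined over the complex numbers. A \emph{root} of a lattice is a vector of square $-2$.

\subsection{Singular K3 surfaces}\label{types}
Let $\pi:Y\to X$ be the minimal resolution of a singular K3 surface, and let $J$ be the set of its exceptional curves. We allow $J$ to be empty. It consists of $(-2)$-curves with negative definite intersection matrix. Conversely, any such set of curves on a K3 surface can be contracted to give a singular K3 surface \cite{Art}.

The surface $X$ is $\qq$-factorial, and $\pi^*$ gives identifications
\[
\Pic(X)=J^\perp\subset\NS(Y),\qquad \Nef(X)=\Nef(Y)\cap J^\perp_\rr .
\]
If $C\subset X$ is an irreducible curve with strict transform $\tilde C$, then $\pi^*C$ is the orthogonal projection of $\tilde C$ to $J^\perp_\qq$, and $\pi^*C-\tilde C$ is an effective exceptional $\qq$-divisor. Hence any two irreducible curves $C,D\subset X$, possibly equal, satisfy
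\begin{equation}\label{mumford}
C\cdot D=\pi^*C\cdot \tilde D\geq \tilde C\cdot\tilde D .
\end{equation}

The \emph{type} of $X$ is the isometry class of the triple $(\NS(Y),\Nef(Y),J)$. A \emph{family} is the set of all singular K3 surfaces of a given type. Recall that $\Nef(Y)$ is the closure of a chamber for the arrangement of hyperplanes orthogonal to the roots of $\NS(Y)$. This arrangement is locally finite in the open positive cone.

\subsection{Mori dream surfaces}
We will use the following case of Totaro's theorem on klt Calabi--Yau pairs of dimension two \cite[Theorem 4.1 and Corollary 5.1]{Tot}.

\begin{theorem}\label{totaro}
For a singular K3 surface $X$ the following statements are equivalent.
\begin{enumerate}
\item $X$ is a Mori dream space.
\item The cone $\Nef(X)$ is rational polyhedral.
\item The image of $\Aut(X)$ in ${\rm O}(\Pic(X))$ is finite.
\end{enumerate}
\end{theorem}

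By (2), being a Mori dream space depends only on the type. Observe that $\Aut(X)$ is the stabilizer of $J$ in $\Aut(Y)$, and that $\Aut(Y)$ acts on $\NS(Y)$ with finite kernel. Thus (3) holds if and only if this stabilizer is finite.

\subsection{Hyperbolic polygons}
The following lemma, with its method of proof, is essentially due to Nikulin \cite{Nik81}. We include the argument to make clear that no reflection group is involved.

\begin{lemma}\label{polygon}
Let $V$ be a real quadratic space of signature $(1,2)$, and let $P$ be a three-dimensional polyhedral cone contained in the closed positive cone. Normalize the inward normals to its facets to have square $-1$. Then $P$ has three consecutive facets whose normals $e_1,e_2,e_3$ are linearly independent and satisfy
\[
|e_1\cdot e_2|\leq 1,\qquad |e_2\cdot e_3|\leq 1,\qquad e_1\cdot e_3\leq 7 .
\]
\end{lemma}

\begin{proof}
Each facet contains vectors of positive square, so its normal has negative square and can be normalized as stated. The normals $e,e'$ of two consecutive facets are orthogonal to a non-zero vector $v$ with $v^2\geq 0$. Since $v^\perp$ is negative semidefinite, we have $|e\cdot e'|\leq 1$. No third facet contains $v$, so three consecutive normals are always linearly independent.

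Fix $x$ in the interior of $P$ with $x^2=1$. Each normal $e$ can be written as
\[
e=\frac{(\cos\alpha)\,x+u}{\sin\alpha},\qquad u\in x^\perp,\quad u^2=-1,\quad 0<\alpha<\frac\pi2 .
\]
Let $\varphi_{ij}\in[0,\pi]$ be the angle between $u_i$ and $u_j$ in the negative definite plane $x^\perp$, so that $u_i\cdot u_j=-\cos\varphi_{ij}$. Then
\[
e_i\cdot e_j=\frac{\cos\alpha_i\cos\alpha_j-\cos\varphi_{ij}}{\sin\alpha_i\sin\alpha_j}.
\]
In particular $e_i\cdot e_j\leq1$ if and only if $\varphi_{ij}\leq\alpha_i+\alpha_j$.

Choose $e_2$ with $\alpha_2$ minimal, and let $e_1,e_3$ be its neighbours. By the triangle inequality
\[
\varphi_{13}\leq\alpha_1+2\alpha_2+\alpha_3 .
\]
Put $\theta_1=(\varphi_{13}+\alpha_1-\alpha_3)/2$ and $\theta_3=(\varphi_{13}+\alpha_3-\alpha_1)/2$. For $i=1,3$ we have $-\pi/4<\theta_i\leq\alpha_i+\alpha_2\leq2\alpha_i<\pi$, and
\[
e_1\cdot e_3+1=\frac{\cos(\alpha_1-\alpha_3)-\cos\varphi_{13}}{\sin\alpha_1\sin\alpha_3}
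=2\,\frac{\sin\theta_1}{\sin\alpha_1}\,\frac{\sin\theta_3}{\sin\alpha_3}.
\]
Since $\theta_1+\theta_3\geq0$, at most one $\theta_i$ is negative, and in that case the right hand side is negative. Otherwise $0\leq\sin\theta_i\leq2\sin(\theta_i/2)\leq2\sin\alpha_i$ for $i=1,3$, so the right hand side is at most $8$.
\end{proof}

\section{Singular K3 surfaces of Picard number at least three}
We first check that a Mori dream singular K3 surface can be contracted, one curve at a time, to a surface of the same kind with Picard number three.

\begin{lemma}\label{facet}
Let $X$ be a Mori dream singular K3 surface with $\rho(X)\geq3$, and let $\sigma$ be a facet of $\Nef(X)$. Then
\begin{enumerate}
\item $\sigma=\Nef(X)\cap C^\perp$ for an irreducible curve $C\subset X$;
\item the strict transform $\tilde C$ is a $(-2)$-curve, and $-2\leq C^2<0$;
\item contracting $C$ gives a Mori dream singular K3 surface with the same minimal resolution, whose nef cone is $\sigma$.
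\end{enumerate}
\end{lemma}

\begin{proof}
The cone $\sigma$ has dimension at least two and lies in the closed positive cone. So a class $x$ in its relative interior has $x^2>0$. Since $x$ is nef and not ample, the Nakai--Moishezon criterion gives an irreducible curve $C$ with $x\cdot C=0$. Intersection with $C$ is non-negative on $\sigma$ and vanishes at $x$, so it vanishes on $\sigma$. This proves (1).

The curves in $J\cup\{\tilde C\}$ are orthogonal to the big and nef class $\pi^*x$. By the Hodge index theorem their intersection matrix is negative definite. In particular $C^2<0$, and $\tilde C$ is a $(-2)$-curve by adjunction. The bound $C^2\geq-2$ follows from \eqref{mumford}.

The contraction of $J\cup\{\tilde C\}$ has nef cone $\sigma$, which is rational polyhedral. Thus (3) follows from Theorem \ref{totaro}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=\rho(Y)$. Applying Lemma \ref{facet} repeatedly, we obtain a birational morphism $X\to Z$, where $Z$ is a Mori dream singular K3 surface with $\rho(Z)=3$. Let $E_1,\dots,E_{r-3}$ be the exceptional curves of $Y\to Z$. They include those of $Y\to X$.

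Apply Lemma \ref{polygon} to $\Nef(Z)$. By Lemma \ref{facet} the three resulting facets are cut out by irreducible curves $C_1,C_2,C_3\subset Z$. Thus $e_i=C_i/\sqrt{n_i}$, where $n_i=-C_i^2\in(0,2]$. Since the three curves are distinct, the numbers
\[
a=e_1\cdot e_2,\qquad b=e_2\cdot e_3,\qquad c=e_1\cdot e_3
\]
satisfy $0\leq a,b\leq1$ and $0\leq c\leq7$. The classes of the $C_i$ form a basis of $\Pic(Z)_\qq$. Hence
\[
\mathcal B=\{E_1,\dots,E_{r-3},\tilde C_1,\tilde C_2,\tilde C_3\}
\]
is a basis of $\NS(Y)_\qq$ consisting of $(-2)$-curves.

For each $i$ the set $\{E_1,\dots,E_{r-3},\tilde C_i\}$ is negative definite, so two distinct members of it have intersection number $0$ or $1$. Moreover, by \eqref{mumford},
\[
\tilde C_1\cdot\tilde C_2\leq 2a\leq2,\qquad
\tilde C_2\cdot\tilde C_3\leq 2b\leq2,\qquad
\tilde C_1\cdot\tilde C_3\leq 2c\leq14 .
\]
This proves (1).

Let $B\subset\NS(Y)$ be the finite index sublattice spanned by $\mathcal B$. Replacing each $\tilde C_i$ by its orthogonal projection to $\Pic(Z)_\qq$ does not change the Gram determinant. Therefore
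\[
|\disc B|=|\det(E_i\cdot E_j)|\cdot n_1n_2n_3\cdot|a^2+b^2+c^2+2abc-1| .
\]
The first factor is at most $2^{r-3}$ by Hadamard's inequality. The second is at most $8$ and the third is at most $64$. Hence
\[
|\disc\NS(Y)|\leq|\disc B|\leq2^{r+6},
\]
which proves (2).

It remains to bound the number of types. By (1), and since $r\leq20$, there are finitely many possibilities for the Gram matrix of $\mathcal B$. Given this matrix, there are finitely many possibilities for $\NS(Y)$, which lies between $B$ and its dual, and for $J$, which is a subset of $\mathcal B$.

To control the nef cone, let $x\in B_\qq$ be the class defined by
\begin{equation}\label{point}
x\cdot E_j=0\ \ (1\leq j\leq r-3),\qquad x\cdot\tilde C_2=0,\qquad x\cdot\tilde C_1=x\cdot\tilde C_3=1 .
\end{equation}
It depends only on the Gram matrix. Since the three facets are consecutive, the middle one is
\[
\{y\in\Pic(Z)_\rr:\ y\cdot C_2=0,\ y\cdot C_1\geq0,\ y\cdot C_3\geq0\},
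\]
and $x$ lies in its relative interior. So $x$ is nef and $x^2>0$. By local finiteness, $x$ lies in the closure of only finitely many chambers of $\NS(Y)$. This leaves finitely many possibilities for $\Nef(Y)$ and proves (3).
\end{proof}

\subsection{Boundedness}

\begin{corollary}\label{bounded}
Mori dream singular K3 surfaces of Picard number at least three form a bounded family, and their Picard lattices fall into finitely many isometry classes.
\end{corollary}

\begin{proof}
The type of $X$ determines $\Pic(X)$ and its ample cone. Choose an ample class for each of the finitely many types. Then every such $X$ has an ample Cartier divisor $H$ with $H^2$ bounded by an absolute constant. By \cite{SD} the system $|3H|$ embeds $X$ as a surface of bounded degree in a projective space of bounded dimension.
\end{proof}

\begin{corollary}\label{large}
Let $Y$ be a K3 surface with $|\disc\NS(Y)|>2^{\rho(Y)+6}$, and let $X$ be a singular K3 surface with minimal resolution $Y$. Then $X$ is a Mori dream space if and only if one of the following holds:
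\begin{enumerate}
\item $\rho(X)=1$;
\item $\rho(X)=2$ and $X$ contains an irreducible curve $C$ with $C^2\leq0$.
\end{enumerate}
In particular, every negative definite set of at most $\rho(Y)-3$ curves on $Y$ has infinite stabilizer in $\Aut(Y)$.
\end{corollary}

\begin{proof}
This follows from Theorems \ref{main} and \ref{totaro}, together with Theorem \ref{two}, which is proved independently in Section \ref{sec-two}.
\end{proof}

\begin{remark}\label{charp}
The proofs of items (1) and (2) of Theorem \ref{main} use only that $\Nef(X)$ is polyhedral, and they are valid over any algebraically closed field. For instance, the N\'eron--Severi lattice of a K3 surface of Picard number $22$ and Artin invariant $\sigma$ in characteristic $p$ has discriminant $-p^{2\sigma}$. Such a surface has no Mori dream contraction of Picard number at least three when $p^\sigma>2^{14}$.
\end{remark}

\subsection{Computing the families}

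\begin{proposition}\label{algorithm}
There is an algorithm which lists, possibly with repetitions, all types of Mori dream singular K3 surfaces of Picard number at least three.
\end{proposition}

\begin{proof}
We first produce a finite list of candidates $(L,P,J)$.
\begin{enumerate}[$\bullet$]
\item List the hyperbolic Gram matrices of size $3\leq r\leq20$ allowed by item (1) of Theorem \ref{main}, for which the class $x$ in \eqref{point} has positive square. Let $\mathcal B$ be the corresponding basis.
\item List the even overlattices $L$ which embed primitively in the K3 lattice. This condition is decidable by \cite[Theorem 1.12.2]{Nik80}. By the surjectivity of the period map it means that $L$ is the N\'eron--Severi lattice of a K3 surface.
\item List the closed chambers $P$ containing $x$. They correspond to the systems of simple roots of the finite root system in $x^\perp$.
\item List the negative definite subsets $J\subset\mathcal B$ with at most $r-3$ elements which consist of simple roots of $P$. This is a finite check, since Vinberg's algorithm \cite{Vin75} produces the simple roots of $P$ in order of their intersection with $x$.
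\end{enumerate}
Every candidate is the type of some singular K3 surface $X$. By the proof of Theorem \ref{main}, every Mori dream type occurs among them. To test a candidate we run two searches in parallel.

The first search runs Vinberg's algorithm. It stops when the simple roots found so far cut out, in $J^\perp_\rr$, a cone $\Pi$ contained in the closed positive cone. By Lemma \ref{facet} this happens if $X$ is a Mori dream space. Conversely, suppose that it happens. A negative curve of $X$ whose strict transform has not been found would have non-negative intersection with all the curves found. It would then lie in $\Pi$, which is impossible. So $\Pi=\Nef(X)$, and $X$ is a Mori dream space.

The second search looks for an isometry $g$ of $L$, of infinite order, which fixes every element of $J$ and preserves $P$. To check the last condition, take an integral class $h$ in the interior of $P$. One verifies that $h\cdot g(h)>0$ and that no root separates $h$ from $g(h)$, which is a finite computation. If such a $g$ exists, then $\Nef(X)$ is not rational polyhedral: otherwise $g$ would permute the primitive generators of its rays and would have finite order. If $X$ is not a Mori dream space, such a $g$ exists by Theorem \ref{totaro}, because an infinite subgroup of ${\rm GL}_n(\zz)$ contains an element of infinite order.

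Hence exactly one of the two searches terminates, and it decides the candidate.
\end{proof}

\section{Singular K3 surfaces of Picard number two}\label{sec-two}

\begin{proof}[Proof of Theorem \ref{two}]
Assume (1). The effective cone of $X$ is generated by two irreducible curves. A curve of positive square is big, so it cannot span a boundary ray. This gives (2).

Assume (2). If $C^2=0$, a Cartier multiple of $C$ is a non-zero isotropic class. If $C^2<0$, then $R+\zz\tilde C$ is negative definite, so $\tilde C$ is a $(-2)$-curve and we can take $\delta=\tilde C$. This gives (3).

Finally, suppose that $X$ is not a Mori dream space. We show that (3) fails. By Theorem \ref{totaro} some automorphism $g$ acts on $\Pic(X)$ with infinite order. Since the lattice has signature $(1,1)$ and $g$ preserves the positive cone, its eigenvalues are $\lambda^{\pm1}$ with $\lambda>1$, and its eigenlines are the two isotropic lines. The number $\lambda$ is an algebraic unit, so it is irrational. Hence the eigenlines are irrational, and $\Pic(X)$ has no non-zero isotropic class.

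The images of an ample ray under $g^n$ converge to the two isotropic rays as $n\to\pm\infty$. Thus $\Nef(X)$ is the whole closed positive cone. Suppose that $\delta$ is as in (3). By Riemann--Roch either $\delta$ or $-\delta$ is effective, so intersection with $\delta$ does not change sign on $\Nef(X)$. On the other hand, the projection of $\delta$ to $\Pic(X)_\qq$ has negative square, so it takes both signs on the positive cone. This is a contradiction.
\end{proof}

\begin{example}
For $k\geq1$ let $Y$ be a K3 surface with $\NS(Y)\cong\langle2k\rangle\oplus\langle-2\rangle\oplus\langle-2\rangle$, with orthogonal basis $h,\delta_1,\delta_2$. After applying an isometry we may assume that $h$ is nef and that $\delta_1,\delta_2$ are classes of $(-2)$-curves. The contraction of $\delta_1$ has Picard lattice $\langle2k\rangle\oplus\langle-2\rangle$, and it is a Mori dream space by Theorem \ref{two}. So the hypothesis $\rho(X)\geq3$ in Theorem \ref{main} is necessary, even for surfaces with one node.
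\end{example}

\section{Surfaces with isometric Picard lattices}

\subsection{Invariant elliptic fibrations}
When the automorphism group of $Y$ preserves an elliptic fibration, its Mori dream contractions can be described directly. This applies to the K3 surfaces of zero entropy with infinite automorphism group, which were classified in \cite{BM,Yu}.

\begin{proposition}\label{horizontal}
Let $Y$ be a K3 surface such that $\Aut(Y)$ is infinite and fixes the class $F$ of a fiber of a genus one fibration. A birational contraction $Y\to X$ onto a singular K3 surface gives a Mori dream space if and only if it contracts a curve $E$ with $E\cdot F>0$.
\end{proposition}

\begin{proof}
Suppose that such a curve is contracted. A finite index subgroup of $\Aut(X)$ fixes the class $2F+E$, which has positive square. This subgroup acts on $\NS(Y)$ through a finite group, so $X$ is a Mori dream space by Theorem \ref{totaro}.

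Otherwise all contracted curves are components of reducible fibers. There are finitely many such components, and $\Aut(Y)$ permutes them. Thus $\Aut(X)$ has finite index in $\Aut(Y)$, so it is infinite.
\end{proof}

\subsection{A surface of Picard number eighteen}
The surface below has a $2$-elementary N\'eron--Severi lattice. The use of its involution to produce an invariant fibration goes back to Nikulin \cite{Nik83}.

\begin{proposition}\label{eighteen}
There is a K3 surface $Y$ with $\rho(Y)=18$ and an elliptic fibration on it such that
\begin{enumerate}
\item the fibration has a section $O$ and a fiber of type $I_{16}$;
\item $\Aut(Y)$ is infinite;
\item $\Aut(Y)$ fixes the class $F$ of a fiber.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ be a rational elliptic surface with a section and with singular fibers $I_8+4I_1$, see \cite{Per}. Let $\tilde S$ be its blow-up at the eight nodes of the fiber of type $I_8$. The strict transform of this fiber, together with a smooth fiber, is a smooth divisor in $|-2K_{\tilde S}|$. The double cover $Y_0\to\tilde S$ branched along it is a K3 surface. It has an elliptic fibration with a section $O$, whose only reducible fiber is of type $I_{16}$.

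The covering involution $\iota$ preserves $O$ and each component of this fiber. Its fixed locus consists of eight rational curves and one smooth fiber. The invariant lattice $M\subset H^2(Y_0,\zz)$ has rank $b_2(\tilde S)=18$.

Small deformations of the pair $(Y_0,\iota)$ are parametrized by an open subset of the period domain of $M^\perp$. Let $(Y,\iota)$ be a very general one, so that $\NS(Y)=M$. The classes of $F$, of $O$ and of the sixteen fiber components lie in $M$, so the fibration and these $(-2)$-curves deform to $Y$. This proves (1).

Every root of $M$ orthogonal to $F$ is a combination of the sixteen components, since this holds on $Y_0$. Hence $Y$ has no other reducible fiber. By the Shioda--Tate formula its Mordell--Weil group has rank $18-2-15=1$. This proves (2).

The involution $\iota$ acts as the identity on $\NS(Y)$ and as $-1$ on its orthogonal complement. Since $\Aut(Y)$ acts faithfully on $H^2(Y,\zz)$ and preserves both lattices, $\iota$ is central. So every automorphism preserves the fixed locus of $\iota$. This locus deforms with the pair, so it contains exactly one curve of genus one, whose class is $F$. This proves (3).
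\end{proof}

\begin{proof}[Proof of Theorem \ref{twins}]
Let $Y$ be as in Proposition \ref{eighteen}. Number the components of the reducible fiber cyclically as $B_1,\dots,B_{16}$, with $B_1\cdot O=1$, and put $B_0=O$. Let $k=18-\rho$, so that $1\leq k\leq15$. Then $B_0,B_1,\dots,B_k$ is a chain of type $A_{k+1}$.

Let $X$ be the contraction of $B_0,\dots,B_{k-1}$, and let $X'$ be the contraction of $B_1,\dots,B_k$. Both surfaces have Picard number $\rho$ and a unique singular point, of type $A_k$. This proves (1).

Let $s_i(y)=y+(y\cdot B_i)B_i$ be the reflection of $H^2(Y,\zz)$ in $B_i$, and let $w=s_0s_1\cdots s_k$. This is a Hodge isometry. For $0\leq i<k$ we have $s_is_{i+1}(B_i)=B_{i+1}$. Moreover $s_j$ fixes $B_i$ for $i+2\leq j\leq k$, and it fixes $B_{i+1}$ for $j\leq i-1$. Hence $w(B_i)=B_{i+1}$, which proves (2).

The morphism $Y\to X$ contracts the section $O$, while $Y\to X'$ contracts only fiber components. Thus (3) follows from Proposition \ref{horizontal}.

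Finally, $\NS(Y)$ is not a Mori dream lattice because $\Aut(Y)$ is infinite. If $\Pic(X)\cong\Pic(X')$ were a Mori dream lattice, then $X'$ would be a Mori dream space by \cite[Theorem 1.2]{LMM}, contradicting (3).
\end{proof}

\end{document}
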